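\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HD}{\mathsf{HD}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ang}{\measuredangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
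\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Normalized cones, rotating cones, and rectifiability]{Normalized cones, rotating cones, and rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a Radon measure on $\R^d$ whose lower $n$-density is finite almost everywhere. We show that $\mu$ is $n$-rectifiable if and only if, at almost every point, its tangent measures give a small portion of their mass to some fixed cone. No Dini condition, doubling condition or positive density is needed. The largest admissible portion is of order $\alpha^n/\log(1/\alpha)$, where $\alpha$ is the aperture. We also prove a two-sided estimate for a conical energy in which the cone may rotate from scale to scale. It yields characterizations of uniform rectifiability and of the $L^2(\mu)$-boundedness of singular integrals with smooth odd kernels.
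\end{abstract}
\maketitle

\section{Introduction}

Fix integers $0<n<d$. For $x\in\R^d$, $V\in G(d,d-n)$ and $\alpha\in(0,1)$ consider the open cone
\[
K(x,V,\alpha)=\{y\in\R^d:\dist(y,x+V)<\alpha|y-x|\}
\]
and its truncations $K(x,V,\alpha,r)=K(x,V,\alpha)\cap B(x,r)$ and $K(x,V,\alpha,r,R)=K(x,V,\alpha,R)\setminus B(x,r)$. A set that misses $K(x,V,\alpha)$ for each of its points $x$ lies on an $n$-dimensional Lipschitz graph. D\k{a}browski \cite{Dab} relaxed the emptiness of the cones to a bound on the \emph{conical energy}
\[
\mathcal E_{\mu,p}(x,V,\alpha,R)=\int_0^R\bigg(\frac{\mu(K(x,V,\alpha,r))}{r^n}\bigg)^p\,\frac{dr}{r},\qquad 1\le p<\infty .
\]
Among his results are a characterization of rectifiable measures and a sufficient condition for the boundedness of singular integral operators (SIOs). In this paper we remove the Dini condition and the positive density assumption from the first result, and we determine how much mass the cones may then carry. We also turn the second result into an equivalence.

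\subsection{Rectifiability}
A Radon measure $\mu$ is \emph{$n$-rectifiable} if $\mu\ll\Hn$ and $\mu$ is carried by countably many Lipschitz images of $\R^n$. We write $\Theta_\mu(x,r)=\mu(B(x,r))/r^n$. The lower and upper limits of this ratio as $r\to0$ are denoted by $\Theta^n_*(\mu,x)$ and $\Theta^{n,*}(\mu,x)$. Our starting point is the following pair of criteria.

\begin{theorem}[{\cite[Theorem 9.1]{Fed47}}]\label{thm:federer}
There is $\varepsilon(n)>0$ with the following property. Let $\mu$ be a finite Radon measure with $0<\Theta^{n,*}(\mu,x)<\infty$ a.e. If for $\mu$-a.e.\ $x$ there are $V$ and $\alpha$ such that
\[
\limsup_{r\to0}\frac{\mu(K(x,V,\alpha,r))}{r^n}<\varepsilon(n)\,\alpha^n\,\Theta^{n,*}(\mu,x),
\]
then $\mu$ is $n$-rectifiable.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{Dab}}]\label{thm:dab}
Let $1\le p<\infty$, and let $\mu$ be a Radon measure with $\Theta^{n,*}(\mu,x)>0$ and $\Theta^n_*(\mu,x)<\infty$ a.e. Then $\mu$ is $n$-rectifiable if and only if for $\mu$-a.e.\ $x$ there are $V$ and $\alpha$ with $\mathcal E_{\mu,p}(x,V,\alpha,1)<\infty$.
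\end{theorem}

The assumption $\Theta^{n,*}>0$ cannot simply be deleted from Theorem \ref{thm:dab}, since Lebesgue measure has finite conical energy. The natural remedy is to compare the mass of the cone with $\mu(B(x,r))$ instead of $r^n$. For pointwise doubling measures this was done by K\"aenm\"aki \cite[Theorem 5.1]{Kae} and Naples \cite[Theorem D]{Nap}. The normalized mass of cones is also known not to tend to zero when the dimension of $\mu$ is strictly larger than $n$, see \cite[Theorem 4.1]{CKRS} and \cite{KRS}. On the other hand, Cs\"ornyei, K\"aenm\"aki, Rajala and Suomala \cite[Example 5.5]{CKRS} constructed a purely unrectifiable measure for which it does tend to zero. Accordingly, the description of general measures carried by Lipschitz graphs, due to Badger and Naples \cite{BN}, is again of Dini type.

Our main result shows that infinite density is the only obstruction. Recall from \cite{Pre} that a \emph{tangent measure} of $\mu$ at $x$ is a non-zero Radon measure which is a weak limit of measures $c_j\,\mu(x+s_j\,\cdot)$, with $c_j>0$ and $s_j\to0$. Set
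\[
\omega(\alpha)=\frac{\alpha^n}{\log(8/\alpha)} .
\]

\begin{theorem}\label{thm:main}
There is $c=c(d)>0$ such that the following are equivalent for every Radon measure $\mu$ on $\R^d$ with $\Theta^n_*(\mu,x)<\infty$ for $\mu$-a.e.\ $x$.
\begin{enumerate}
\item[(a)] $\mu$ is $n$-rectifiable.
\item[(b)] For $\mu$-a.e.\ $x$ there are $V\in G(d,d-n)$ and $\alpha\in(0,1)$ such that every tangent measure $\nu$ of $\mu$ at $x$ satisfies
\[
\nu(K(0,V,\alpha,1))\le c\,\omega(\alpha)\,\nu(B(0,1)).
\]
\item[(c)] For $\mu$-a.e.\ $x$ there are $V\in G(d,d-n)$, $\alpha\in(0,1)$ and a finite number $\lambda$ with $0\le\lambda\le\Theta^{n,*}(\mu,x)$ such that
\[
\limsup_{r\to0}\frac{\mu(K(x,V,\alpha,r))}{\mu(B(x,r))+\lambda r^n}\le c\,\omega(\alpha).
\]
\end{enumerate}
\end{theorem}

The one remaining density assumption is necessary for rectifiability. So we get a criterion with no a priori hypothesis.

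\begin{cor}
A Radon measure $\mu$ is $n$-rectifiable if and only if, for $\mu$-a.e.\ $x$, we have $\Theta^n_*(\mu,x)<\infty$ and all tangent measures of $\mu$ at $x$ are supported on one plane $W_x\in G(d,n)$.
\end{cor}

\begin{remark}
Finite conical energy forces $\mu(K(x,V,\alpha,r))/r^n\to0$. Hence (c) with $\lambda=\min(1,\Theta^{n,*}(\mu,x))$ contains the sufficiency part of Theorem \ref{thm:dab}, and it gives a positive answer to \cite[Question 1.7]{Dab}. That special case can also be extracted from Federer's covering argument \cite[3.3.6]{Fed69}. The substance of Theorem \ref{thm:main} lies in (b), and in (c) with $\lambda=0$. There the density may tend to $0$, or oscillate between $0$ and $\infty$, so that there is no fixed density level with which to compare the cones.
\end{remark}

Theorem \ref{thm:federer} suggests that the right threshold should be $c\alpha^n$. This is false: the logarithm is needed, and Theorem \ref{thm:main} is optimal up to the value of $c$.

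\begin{theorem}\label{thm:sharp}
There is $C=C(d)$ such that for all $V\in G(d,d-n)$ and $\alpha\in(0,1)$ there exists a probability measure $\mu$ with $\Theta^{n,*}(\mu,x)=0$ a.e.\ and
\[
\mu(K(x,V,\alpha,r))\le C\,\omega(\alpha)\,\mu(B(x,r))\qquad\text{for all $x\in\supp\mu$, $r>0$.}
\]
This measure is not $n$-rectifiable, but it satisfies (b) and (c) with $C$ in place of $c$.
\end{theorem}

\subsection{Rotating cones}
We turn to a quantitative form of Theorem \ref{thm:dab}. A single direction at each point is too rigid for this purpose, as shown in \cite{Dab2}. We let the direction depend on the scale, and we charge for each turn. Write $r_k=2^{-k}$ and $\ang(V,W)=\|\pi_V-\pi_W\|_{op}$, where $\pi_V$ is the orthogonal projection onto $V$.

\begin{definition}
The \emph{rotating conical energy} of a finite measure $\mu$ at $x$ is
\[
\cR_{\mu,p}(x,\alpha)=\inf\sum_{k\in\Z}\bigg[\bigg(\frac{\mu(K(x,V_k,\alpha,r_k))}{r_k^n}\bigg)^p+\Theta_\mu(x,r_k)^p\,\ang(V_k,V_{k+1})\bigg],
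\]
where the infimum is over all sequences $(V_k)_{k\in\Z}$ in $G(d,d-n)$.
\end{definition}

The sum is lower semicontinuous in $(x,(V_k))$ and the space of sequences is compact, so $\cR_{\mu,p}$ is lower semicontinuous in $x$. The sequences used at different points need not be related. Constant sequences give $\cR_{\mu,p}(x,\alpha)\lesssim_p\mathcal E_{\mu,p}(x,V,\alpha,\infty)$ for every $V$.

Let $M_n\mu(x)=\sup_{r>0}\Theta_\mu(x,r)$. We define the $\beta$ numbers and the associated energy by
\begin{gather*}
\beta_\mu(x,r)^2=\inf_{\Pi}\frac1{r^n}\int_{B(x,r)}\frac{\dist(y,\Pi)^2}{r^2}\,d\mu(y),\\
\cJ_p(\mu)=\int\!\!\int_0^\infty\beta_\mu(x,r)^2\,\Theta_\mu(x,r)^{p-1}\,\frac{dr}r\,d\mu(x),
\end{gather*}
where $\Pi$ runs over affine $n$-planes.

\begin{theorem}\label{thm:quant}
Let $1\le p<\infty$ and $\alpha\in(0,1)$. Every finite Radon measure $\mu$ on $\R^d$ satisfies
\[
\int\Theta^n_*(\mu,x)^p\,d\mu(x)+\int\cR_{\mu,p}(x,\alpha)\,d\mu(x)\approx\int (M_n\mu)^p\,d\mu+\cJ_p(\mu),
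\]
with constants depending only on $d$, $p$ and $\alpha$.
\end{theorem}

The closest earlier estimates are the packing conditions of Chang and Tolsa \cite[Lemma 5.1]{CT} and D\k{a}browski \cite[Lemma 3.1]{Dab}. They are one-sided, they use the same direction at all points and scales, and they assume a growth bound for $\mu$.

\subsection{Uniform rectifiability and boundedness of SIOs}
A closed set $E$ is \emph{$n$-ADR} if $\Hn(E\cap B(x,r))\approx r^n$ for $x\in E$ and $0<r<\diam E$. It is asked in \cite[Question 1.15]{Dab} whether cones with scale-dependent directions can characterize uniform rectifiability in the sense of David and Semmes \cite{DS}. They can.

\begin{theorem}\label{thm:UR}
Let $1\le p<\infty$ and $\alpha\in(0,1)$. Let $E$ be $n$-ADR and $\mu=\Hn|_E$. Then $E$ is uniformly rectifiable if and only if there is $M_0$ such that
\[
\int_B\cR_{\mu|_B,p}(x,\alpha)\,d\mu(x)\le M_0\,\mu(B)
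\]
for all balls $B$ centered on $E$ with radius less than $\diam E$.
\end{theorem}

It was also left open in \cite{Dab} whether the oscillation of the directions has to be controlled. Proposition \ref{prop:blind} shows that it does. Already in the plane, the rotation term cannot be omitted, and $\ang(V_k,V_{k+1})$ cannot be replaced by any higher power.

Let $\mathcal K^n(\R^d)$ be the class of odd $C^2$ kernels on $\R^d\setminus\{0\}$ with $|\nabla^jk(x)|\le C_k|x|^{-n-j}$ for $j=0,1,2$. The SIO with kernel $k$ is \emph{bounded in $L^2(\mu)$} if the operators $f\mapsto\int_{|x-y|>\varepsilon}k(y-x)f(y)\,d\mu(y)$ are bounded there uniformly in $\varepsilon>0$.

\begin{theorem}\label{thm:SIO}
Let $\alpha\in(0,1)$, and let $\mu$ be a Radon measure with $\mu(B(x,r))\le C_1r^n$ for all $x$ and $r$. All SIOs with kernels in $\mathcal K^n(\R^d)$ are bounded in $L^2(\mu)$ if and only if there is $M_0$ such that
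\[
\int_Q\cR_{\mu|_Q,2}(x,\alpha)\,d\mu(x)\le M_0\,\mu(Q)\qquad\text{for all cubes $Q\subset\R^d$.}
\]
\end{theorem}

The conical conditions of \cite[Theorem 10.2]{CT} and \cite[Theorem 1.17]{Dab} are sufficient for this boundedness, but not necessary.

\subsection{Organization of the article}
Section \ref{sec:prelim} contains two geometric lemmas. Theorem \ref{thm:main} is proved in Sections \ref{sec:main} and \ref{sec:rect}. As in \cite{CT,Dab}, light cones prevent the density from dropping on more than a small set. The new point is to combine this with the functional $\sum_B r(B)^{n\gamma}\mu(B)^{1-\gamma}$, where $\gamma=1/\log(8/\alpha)$. A regularized form of it is halved at each step of a stopping time argument. This forces the density to tend to infinity away from countably many Lipschitz graphs.

Theorem \ref{thm:quant} is proved in Sections \ref{sec:covers}--\ref{sec:estimates}, by comparing both sides with the cost of covering $\mu$ by Lipschitz graphs. Theorems \ref{thm:UR} and \ref{thm:SIO} are deduced in Section \ref{sec:appl}. The examples are in Section \ref{sec:examples}.

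\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Constants implicit in $\lesssim$ may depend on $d$, and on the parameters shown as subscripts or declared fixed. Balls are open, $r(B)$ is the radius of $B$, and $\Theta_\mu(B)=\mu(B)/r(B)^n$. Dyadic cubes are the standard half-open ones, with side $\ell(Q)$ and center $x_Q$. We set $r_\infty=0$.

When $V\in G(d,d-n)$ is fixed, $\pi$ denotes the orthogonal projection onto $V^\perp$, and a \emph{disc} is a ball in $V^\perp$. An \emph{$L$-Lipschitz graph} over $V^\perp$ is a set $\{u+f(u):u\in V^\perp\}$, where $f:V^\perp\to V$ is $L$-Lipschitz.

\subsection{Approximate graphs}

\begin{lemma}\label{lem:graph}
Let $(x_i,\rho_i)_{i\in I}$ be a non-empty family in $\R^d\times[0,\infty)$ such that
\[
|\pi_V(x_i-x_j)|\le L|\pi(x_i-x_j)|+\rho_i+\rho_j\qquad\text{for all $i,j$.}
\]
Then there is a $\sqrt dL$-Lipschitz graph $\Gamma$ with $\dist(x_i,\Gamma)\le\sqrt d\rho_i$ for all $i$.
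\end{lemma}
\begin{proof}
For $e$ in an orthonormal basis of $V$ let $f_e(u)=\inf_i\,(x_i\cdot e+\rho_i+L|u-\pi x_i|)$. The assumption gives $|f_e(\pi x_j)-x_j\cdot e|\le\rho_j$. In particular $f_e$ is finite and $L$-Lipschitz. Take $f=\sum_ef_e\,e$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $\|\cdot\|$ be a norm on $\R^d$ with open balls $T(x,r)$, and let $a>0$, $M\ge1$. Let $G\subset\R^d$ and $\rho:G\to(0,\infty)$ be bounded. Suppose that
\[
x,y\in G,\quad\|x-y\|\ge\max(\rho(x)/10,\,M\rho(y))\qquad\Longrightarrow\qquad|\pi(x-y)|\ge a\|x-y\|.
\]
Then there are countably many $x_i\in G$ such that the sets $T(x_i,\rho(x_i)/2)$ cover $G$, and the discs $D_i$ with centers $\pi x_i$ and radii $a\rho(x_i)/20$ have overlap at most $C(d,M)$.
\end{lemma}
\begin{proof}
Write $\rho_i=\rho(x_i)$. By the $5r$-covering lemma we can choose the cover so that the sets $T(x_i,\rho_i/10)$ are disjoint. Suppose that $D_i\cap D_j\ne\varnothing$, where $i\ne j$ and $\rho_j\le\rho_i$. Then $|\pi(x_i-x_j)|<a\rho_i/10\le a\|x_i-x_j\|$, so the assumption forces
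\[
\rho_i/10\le\|x_i-x_j\|<M\rho_j .
\]
Thus the discs through a given point correspond to disjoint $\|\cdot\|$-balls whose radii and mutual distances are all comparable. Comparing volumes bounds their number, independently of the norm.
\end{proof}

\section{Main lemma}\label{sec:main}

Let $\mu\ne0$ be a finite Radon measure, and let $V\in G(d,d-n)$ and $\alpha\in(0,1)$. In this section implicit constants depend only on $d$, unless indicated otherwise. Put $\gamma=1/\log(8/\alpha)$, so that
\[
\gamma<1/2,\qquad\alpha^{-\gamma}\le e,\qquad\omega(\alpha)=\gamma\alpha^n .
\]
Given an integer $N>n$, we define for $B=B(x,r)$
\[
m(B)=m(x,r)=\sup_{s\ge r}\Big(\frac rs\Big)^N\mu(B(x,s)),\qquad\theta(B)=\frac{m(B)}{r^n},\qquad\Phi(B)=r^{n\gamma}m(B)^{1-\gamma}.
\]
Note that $m(B)\ge\mu(B)$ and $m(B)>0$. We work with $m$ because tangent measures carry no information about strongly non-doubling scales.

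\begin{lemma}[main lemma]\label{lem:main}
There are $c_0=c_0(d)>0$ and $N=N(d,\alpha)$ with the following property. Let $F\subset\R^d$, $R_0>0$ and $\lambda\ge0$ be such that
\begin{equation}\label{eq:hyp}
\mu(K(x,V,\alpha,r/8,r/2))\le c_0\,\omega(\alpha)\big(m(x,r)+\lambda r^n\big)\qquad\text{for $x\in F$, $0<r<R_0$.}
\end{equation}
Let $B$ be a ball of radius $R<R_0$ with $\theta(B)\ge\lambda$. Then there are a Lipschitz graph $\Gamma_B$ and a countable family $\Next(B)$ of balls, of radii at most $R/4$, such that:
\begin{enumerate}
\item[(i)] $F\cap\frac1{100}B$ is covered by $\Gamma_B$ and the balls $\frac1{100}B'$, $B'\in\Next(B)$;
\item[(ii)] $\sum_{B'\in\Next(B)}\Phi(B')\le\frac12\Phi(B)$;
\item[(iii)] if $y\in B'\in\Next(B)$ and $2r(B')\le s\le2R$, then $\Theta_\mu(y,s)\gtrsim_\alpha\min(\Theta_\mu(B),\Theta_\mu(B'))$.
\end{enumerate}
\end{lemma}

The rest of the section is the proof. We use the parameters
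\[
A=(8/\alpha)^h,\qquad\tau=2^{7n+2}c_0\gamma .
\]
The large constant $h=h(d)$ is chosen first, then $c_0$, and finally $N$. We assume from the start that $A\ge2\cdot4000^n$.

\subsection{Stopping radii}
Write $B=B(z,R)$, $\theta=\theta(B)$, $E=F\cap\frac1{100}B$, and
\[
\Lambda(x,r)=\theta+\sup_{s\ge r}\frac{\mu(B\cap B(x,s))}{s^n}.
\]
This function is non-increasing in $r$, and
\begin{equation}\label{eq:Lambda}
\Lambda(x,tr)\le t^{-n}\Lambda(x,r)\ \text{ if $0<t\le1$},\qquad\Lambda(x,r)\le2^n\Lambda(y,r)\ \text{ if $|x-y|\le r$}.
\end{equation}
For $x\in\frac12B$ and $r\le R/4$ we have
\begin{equation}\label{eq:m}
m(x,r)\le2^n\Lambda(x,r)r^n,\qquad m(x,r)\le\mu(B(x,2r))+2^{2n-N}\Lambda(x,r)r^n .
\end{equation}
Indeed, if $r\le s\le R/2$, then $B(x,s)\subset B$, and $(r/s)^N\mu(B(x,s))\le(r/s)^{N-n}\Lambda(x,r)r^n$. If $s>R/2$, then $B(x,s)\subset B(z,2s)$, and $(r/s)^N\mu(B(x,s))\le(2r/R)^Nm(B)=2^n(2r/R)^{N-n}\theta r^n$.

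Consider the norm $\|y\|=\max(|\pi y|/\alpha,|\pi_Vy|)$. Its balls $T(x,r)$ are tubes, and $B(x,\alpha r)\subset T(x,r)\subset B(x,2r)$. Call the radii $2^{-k}R/100$, $k\ge0$, \emph{admissible}. For $x\in E$ let $\rho(x)$ be the largest admissible $r$ for which
\[
\Lambda(x,r)>A\theta\qquad\text{or}\qquad\mu(T(x,r))<\tau\Lambda(x,r)(\alpha r)^n,
\]
and let $\rho(x)=0$ if there is none. If $\rho(x)>0$, we write $x\in\HD$ when the first condition holds at $r=\rho(x)$, and $x\in\LD$ otherwise.

We claim that for $x,y\in E$
\begin{equation}\label{eq:sep}
\|x-y\|\ge8\rho(y)\qquad\Longrightarrow\qquad|\pi(x-y)|\ge\tfrac\alpha4\|x-y\|.
\end{equation}
Suppose this fails, and let $s=\|x-y\|>0$. Then $s=|\pi_V(x-y)|\le R/50$. Every $w\in T(y,s/4)$ satisfies $|\pi(w-x)|<\alpha s/2$ and $3s/4<|w-x|<2s$. Hence $T(y,s/4)\subset K(x,V,\alpha,s/2,2s)$. Take an admissible $t\in(s/8,s/4]$. Since $t>\rho(y)$ and $\lambda\le\theta$, we get from \eqref{eq:hyp}, \eqref{eq:m} and \eqref{eq:Lambda} that
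\[
\tau\Lambda(y,t)\Big(\frac{\alpha s}8\Big)^n\le\mu(T(y,t))\le2^{n+1}c_0\gamma\,\Lambda(x,4s)(4\alpha s)^n\le2^{2n+1}c_0\gamma\,\Lambda(y,t)(4\alpha s)^n .
\]
This contradicts the definition of $\tau$, and \eqref{eq:sep} follows. By Lemma \ref{lem:graph}, the set $\{x\in E:\rho(x)=0\}$ lies on a Lipschitz graph $\Gamma_B$.

\subsection{High density}
Let $x\in\HD$. Since $\Lambda(x,R/100)\le(1+100^n)\theta\le A\theta$, the radius $2\rho(x)$ is admissible, and $\Lambda(x,2\rho(x))\le A\theta<\Lambda(x,\rho(x))$. It follows that
\[
\mu(B\cap B(x,2\rho(x)))\ge\tfrac12A\theta\rho(x)^n .
\]
Choose $x_i\in\HD$, with $\rho_i=\rho(x_i)$, so that the balls $B(x_i,2\rho_i)$ are disjoint and the balls $B(x_i,10\rho_i)$ cover $\HD$. Then $\sum_i\rho_i^n\le2R^n/A$. Let $\Next_1$ consist of the balls $B(x_i,1000\rho_i)$. Their radii are at most $R/4$, and $\theta(B')\le2^nA\theta$ for $B'\in\Next_1$ by \eqref{eq:m}. Therefore
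\begin{equation}\label{eq:HD}
\sum_{B'\in\Next_1}r(B')^n\lesssim A^{-1}R^n,\qquad\sum_{B'\in\Next_1}m(B')\lesssim m(B).
\end{equation}

\subsection{Low density}
By \eqref{eq:sep} we may apply Lemma \ref{lem:pack} to $\LD$, with $a=\alpha/4$ and $M=8$. We get points $x_i\in\LD$, with $\rho_i=\rho(x_i)$, such that the tubes $T(x_i,\rho_i/2)$ cover $\LD$. The corresponding discs $D_i\subset\pi(B)$ have radii $\alpha\rho_i/80$ and bounded overlap. In particular $\sum_i(\alpha\rho_i)^n\lesssim R^n$.

Let $\sigma$ be the image of $\mu|_B$ under $\pi$. For $u\in D_i$ we have
\[
\Lambda(x_i,\rho_i)\le\min\big(A\theta,\ \theta+2^nM_n\sigma(u)\big).
\]
The Hardy--Littlewood inequality on $V^\perp$ gives $\Hn(\{u\in V^\perp:M_n\sigma(u)>t\})\lesssim\mu(B)/t$. Hence
\begin{multline}\label{eq:log}
\sum_i\mu(T(x_i,\rho_i))\le\tau\sum_i\Lambda(x_i,\rho_i)(\alpha\rho_i)^n\lesssim\tau\int_{\pi(B)}\min(A\theta,\theta+M_n\sigma)\,d\Hn\\
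\lesssim\tau\bigg(\theta R^n+\int_\theta^{A\theta}\frac{\mu(B)}t\,dt\bigg)\le\tau(1+\log A)\,m(B).
\end{multline}

The balls circumscribed about these tubes may be heavy, so we pass to balls inside the tubes. Let $\Next_2$ consist of the balls $B'=B(w,\alpha\rho_i/4)$, where, for each $i$, $w$ runs over a maximal $\alpha\rho_i/400$-separated subset of $T(x_i,\rho_i/2)$. For a fixed $i$ there are $\lesssim\alpha^{n-d}$ such balls. Their doubles lie in $T(x_i,\rho_i)$ and have bounded overlap. By \eqref{eq:Lambda} we also have $\Lambda(w,\alpha\rho_i/4)\le(8/\alpha)^nA\theta$.

Choose $N>n$ so that $2^{-N}\alpha^{-d}A\le\tau$. Then the second inequality in \eqref{eq:m} and \eqref{eq:log} give
\begin{equation}\label{eq:LD}
\sum_{B'\in\Next_2}r(B')^n\lesssim\alpha^{n-d}R^n,\qquad\sum_{B'\in\Next_2}m(B')\lesssim\tau(1+\log A)\,m(B).
\end{equation}

\subsection{End of the proof}
Set $\Next(B)=\Next_1\cup\Next_2$. Property (i) holds by construction.

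We have $A^{-\gamma}=e^{-h}$, $\alpha^{(n-d)\gamma}\le e^d$ and $\tau(1+\log A)\lesssim c_0h$. If $c_0h\le1$, then H\"older's inequality, \eqref{eq:HD} and \eqref{eq:LD} give
\[
\sum_{B'\in\Next(B)}\Phi(B')\lesssim\big(e^{-h}+(c_0h)^{1/2}\big)\Phi(B).
\]
Taking $h$ large and then $c_0$ small, both depending only on $d$, we get (ii).

Finally, each $B'\in\Next(B)$ comes from a point $x_i\in E$ such that $B'\subset B(x_i,1000\rho_i)$ and $r(B')\ge\alpha\rho_i/4$. Let $y\in B'$. If $2r(B')\le s<2000\rho_i$, then $B'\subset B(y,s)$, and so $\Theta_\mu(y,s)\gtrsim_\alpha\Theta_\mu(B')$. If $2000\rho_i\le s\le2R$, take an admissible $t\in(s/400,s/200]$. Then $t>\rho_i$ and $T(x_i,t)\subset B(y,s)$. Thus $\mu(B(y,s))\ge\tau\theta(\alpha t)^n\gtrsim_\alpha\Theta_\mu(B)s^n$. This proves (iii). \qed

\section{Characterization of rectifiability}\label{sec:rect}

\begin{prop}\label{prop:rect}
Suppose that a bounded set $F$ satisfies \eqref{eq:hyp}, with $c_0$ and $N$ as in Lemma \ref{lem:main}. Assume that either $\lambda=0$, or $\Theta^{n,*}(\mu,x)=\infty$ for all $x\in F$. Then countably many Lipschitz graphs cover $\mu$-almost all of $\{x\in F:\Theta^n_*(\mu,x)<\infty\}$.
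\end{prop}
\begin{proof}
Let $\mathcal B_0$ be a countable family of balls of radii less than $R_0$, such that the balls $\frac1{100}B$ cover $F$ and $\Phi_0:=\sum_{B\in\mathcal B_0}\Phi(B)<\infty$. Let $\mathcal B_{j+1}$ be the union of the families $\Next(B)$ over those $B\in\mathcal B_j$ with $\theta(B)\ge\lambda$, and let $\mathcal B=\bigcup_j\mathcal B_j$. By (ii), $\sum_{B\in\mathcal B}\Phi(B)\le2\Phi_0$.

A ball with $\theta(B)<\lambda$ satisfies $\mu(B)\le\theta(B)^\gamma\Phi(B)\le\lambda^\gamma\Phi(B)$. So the union $U$ of all such balls in $\mathcal B$ has $\mu(U)\le2\lambda^\gamma\Phi_0$. Next, ignoring balls of measure zero,
\[
\int\sum_{B\in\mathcal B}\Theta_\mu(B)^{-\gamma}\one_B\,d\mu=\sum_{B\in\mathcal B}r(B)^{n\gamma}\mu(B)^{1-\gamma}\le2\Phi_0 .
\]
Hence the integrand is finite a.e.

Let $y\in F\setminus U$ be a point where it is finite, and which lies on none of the graphs $\Gamma_B$. By (i) there is an infinite chain of balls with $B_{j+1}\in\Next(B_j)$ and $y\in\frac1{100}B_j$. Then $r(B_j)\to0$ and $\Theta_\mu(B_j)\to\infty$. By (iii), $\Theta^n_*(\mu,y)=\infty$. So the set in the statement is covered by countably many graphs, up to a set of measure at most $2\lambda^\gamma\Phi_0$.

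If $\lambda=0$ we are done, as any finite $\mathcal B_0$ may be used. In the other case we show that $\Phi_0$ can be made arbitrarily small. Given a large $t$, let $\rho(x)$, $x\in F$, be the largest radius in $2^{\Z}$ with $\Theta_\mu(x,\rho(x))>t$. Choose disjoint balls $B(x_i,\rho(x_i))$ whose fivefold enlargements cover $F$, and let $\mathcal B_0=\{B(x_i,500\rho(x_i))\}$. Then $\sum_i\rho(x_i)^n\le\mu(\R^d)/t$, and $\theta(B)\le2^nt$ for $B\in\mathcal B_0$ by maximality. So the radii are less than $R_0$ for large $t$, and $\Phi_0\lesssim t^{-\gamma}\mu(\R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu$ is rectifiable, then at a.e.\ $x$ the density exists and is positive and finite, and the tangent measures are the multiples of $\Hn|_{W_x}$ for a single $W_x\in G(d,n)$; see \cite[Chapters 15 and 16]{Mat}. So (b) and (c) hold with $V=W_x^\perp$, any $\alpha$, and $\lambda=0$.

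For the converse, the hypotheses are local. Restricting $\mu$ to an open ball, we may assume that it is finite and compactly supported. Take $c\le2^{-d-1}c_0$ with $c<\min_{n<d}\varepsilon(n)$. Given $x$, $V$ and $\alpha$ as in (b) or (c), choose $(V',\alpha')$ in a fixed countable dense subset of $G(d,d-n)\times(0,1)$ so that $\alpha'\ge\alpha/2$ and $\alpha'+\ang(V,V')<\alpha$. Then $c\,\omega(\alpha)\le\frac12c_0\,\omega(\alpha')$, and the closure $Z$ of $K(0,V',\alpha',1/8,1/2)$ is contained in $K(0,V,\alpha,1)$. Define $m$ using $N=N(d,\alpha')$.

Suppose that (b) holds at $x$. We claim that the inequality in \eqref{eq:hyp} holds at $x$ for all small $r$, with $V'$, $\alpha'$ and $\lambda=0$. If it fails along $s_j\to0$, let $\nu_j=\mu(x+s_j\,\cdot)/m(x,s_j)$. We have $\nu_j(B(0,t))\le t^N$ for $t\ge1$, so a subsequence converges weakly to some $\nu$. It satisfies $\nu(B(0,1))\le1$ and $\nu(Z)\ge c_0\,\omega(\alpha')$. Thus $\nu$ is a tangent measure which violates (b), and the claim follows.

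Suppose that (c) holds at $x$. Then the inequality in \eqref{eq:hyp} holds at $x$ for all small $r$, with $V'$, $\alpha'$ and $\lceil\lambda\rceil$. If $\Theta^{n,*}(\mu,x)=0$, then $\lceil\lambda\rceil=0$. If $0<\Theta^{n,*}(\mu,x)<\infty$, then (c) implies the inequality in Theorem \ref{thm:federer}. Restricting to a Borel set preserves densities at almost all of its points, so the restriction of $\mu$ to $\{0<\Theta^{n,*}<\infty\}$ is rectifiable.

In both cases, the part of $\mu$ not yet known to be rectifiable is carried by countably many sets to which Proposition \ref{prop:rect} applies. Hence it is carried by countably many Lipschitz graphs. For each such graph $\Gamma$, the projection of $\mu|_\Gamma$ to the base plane has finite lower $n$-density almost everywhere with respect to itself. It is therefore absolutely continuous \cite[Theorem 2.12]{Mat}, and so $\mu|_\Gamma\ll\Hn$.
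\end{proof}

\section{Covers by Lipschitz graphs}\label{sec:covers}

From here until the end of Section \ref{sec:estimates}, $\mu$ is a finite Radon measure and $p\in[1,\infty)$ is fixed. The following notion will play the role of a corona decomposition.

\begin{definition}
An \emph{$L$-cover} of $\mu$ is a countable family of triples $(\Sigma_i,\ell_i,\lambda_i)$ with the following properties. Each $\Sigma_i$ is a non-empty subset of an $L$-Lipschitz graph, the numbers $\ell_i,\lambda_i$ are positive, and $\diam\Sigma_i\le\ell_i$. Whenever $\mu(B(x,r))>0$, there is $i$ such that
\begin{equation}\label{eq:cover}
\Theta_\mu(x,r)\le\lambda_i,\qquad r\le\ell_i,\qquad\dist(x,\Sigma_i)\le2r .
\end{equation}
We denote by $\cG_L(\mu)$ the infimum of $\sum_i\lambda_i^{p+1}\ell_i^n$ over all $L$-covers.
\end{definition}

Since $\Theta^n_*(\mu,\cdot)\le M_n\mu$, Theorem \ref{thm:quant} follows from the next three propositions.

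\begin{prop}\label{prop:cones}
If $L=4\sqrt d/\alpha$, then $\cG_L(\mu)\lesssim_\alpha\int\big(\Theta^n_*(\mu,x)^p+\cR_{\mu,p}(x,\alpha)\big)\,d\mu(x)$.
\end{prop}

\begin{prop}\label{prop:beta}
For every $L>0$ we have $\cG_L(\mu)\lesssim_L\int(M_n\mu)^p\,d\mu+\cJ_p(\mu)$.
\end{prop}

\begin{prop}\label{prop:est}
For every $L>0$ we have $\int(M_n\mu)^p\,d\mu+\cJ_p(\mu)\lesssim_L\cG_L(\mu)$. If $\alpha\sqrt{1+L^2}<1$, then also $\int\cR_{\mu,p}(x,\alpha)\,d\mu(x)\lesssim_{L,\alpha}\cG_L(\mu)$.
\end{prop}

We construct covers one density level at a time. This removes the need for doubling cubes and for a high density stopping condition. Call a dyadic cube $Q$ \emph{$\lambda$-heavy} if $\mu(Q)\ge\lambda\ell(Q)^n$. For a fixed $\lambda$, these cubes have bounded size.

\begin{lemma}\label{lem:levels}
Suppose that for each $\lambda\in2^{\Z}$ we have a family $\Top_\lambda$ of dyadic cubes, and an $L$-Lipschitz graph $\Gamma_S$ for each $S\in\Top_\lambda$. Suppose that every $\lambda$-heavy cube $Q$ lies in some $S\in\Top_\lambda$ with $\dist(Q,\Gamma_S)\le M\ell(Q)$. Then
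\[
\cG_L(\mu)\lesssim_M\sum_{\lambda\in2^{\Z}}\lambda^{p+1}\sum_{S\in\Top_\lambda}\ell(S)^n .
\]
\end{lemma}
\begin{proof}
For $S\in\Top_\lambda$ let $\Sigma=\{y\in\Gamma_S:\dist(y,S)\le M\ell(S)\}$. If this set is non-empty, take the triple $(\Sigma,C\ell(S),C\lambda)$, with $C=C(d,M)$ large.

Let $\mu(B(x,r))>0$, and let $\ell$ be the largest power of $2$ not exceeding $r/(M+\sqrt d)$. Some dyadic cube $Q$ of side $\ell$ meets $B(x,r)$ and has $\mu(Q)\gtrsim_M\mu(B(x,r))$. It is $\lambda$-heavy for some $\lambda\gtrsim_M\Theta_\mu(x,r)$. The triple of the corresponding cube $S$ satisfies \eqref{eq:cover}.
\end{proof}

\section{Construction of graphs from cones}\label{sec:cones}

In this section we prove Proposition \ref{prop:cones}. Fix $\alpha$, a level $\lambda\in2^{\Z}$, and a finite $\alpha/4$-net $\mathcal V\subset G(d,d-n)$. Let $\tau=\tau(d,\alpha)$ be a small constant, and let $\varepsilon=\tau(\alpha/700)^n$. For a dyadic cube $Q$, let $j(Q)$ be the largest integer with $r_{j(Q)}\ge40\sqrt d\,\ell(Q)$.

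\subsection{One tree}
Let $S$ be $\lambda$-heavy. For $x\in S$ and $W\in\mathcal V$ define, with $\min\varnothing=\infty$,
\begin{align*}
u(x)&=\min\{j\ge j(S):\Theta_\mu(x,r_j)<\tau\lambda\},\\
t_W(x)&=\min\{j\ge j(S):\mu(K(x,W,\alpha/2,r_j))>\varepsilon\lambda r_j^n\}.
\end{align*}
Let $t=\max_{W\in\mathcal V}t_W$, $\sigma_S=\min(u,t)$ and $\rho(x)=r_{\sigma_S(x)}$. Choose $V\in\mathcal V$ so that the set $G=\{x\in S:t_V(x)=t(x)\}$ has measure at least $\mu(S)/\#\mathcal V$.

We claim that for $x,y\in G$
\begin{equation}\label{eq:sep2}
|x-y|\ge\max(\rho(x)/10,\,16\rho(y)/\alpha)\qquad\Longrightarrow\qquad|\pi(x-y)|\ge\tfrac\alpha4|x-y|.
\end{equation}
If not, then $s=|x-y|>0$ and $B(y,\alpha s/8)\subset K(x,V,\alpha/2,2s)$. Take $r_j\in[20s,40s)$ and $r_{j'}\in(\alpha s/16,\alpha s/8]$. Then $j(S)\le j<t_V(x)$ and $j(S)\le j'<u(y)$. Hence $\tau\lambda(\alpha s/16)^n\le\varepsilon\lambda(40s)^n$, which is false.

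By \eqref{eq:sep2}, Lemma \ref{lem:graph} applies to the family $(x,16\rho(x)/\alpha)_{x\in G}$. It gives a $4\sqrt d/\alpha$-Lipschitz graph $\Gamma_S$ with $\dist(x,\Gamma_S)\lesssim\rho(x)$ on $G$. Let $\Tree(S)$ consist of the dyadic cubes $Q\subset S$ that contain a point $x\in G$ with $\sigma_S(x)\ge j(Q)$. Then $S\in\Tree(S)$, and $\dist(Q,\Gamma_S)\lesssim\ell(Q)$ for $Q\in\Tree(S)$.

Let $G'=\{x\in G:\sigma_S(x)=u(x)<\infty\}$. By \eqref{eq:sep2} and Lemma \ref{lem:pack}, $G'$ is covered by balls $B(x_i,\rho(x_i))$, with $x_i\in G'$ and $\sum_i\rho(x_i)^n\lesssim\ell(S)^n$. The constant does not depend on $\tau$. Thus $\mu(G')\lesssim\tau\lambda\ell(S)^n\le\tau\mu(S)$. We fix $\tau$ so small that $G_S:=G\setminus G'$ has measure at least $\mu(G)/2$. Then
\begin{equation}\label{eq:GS}
\lambda\ell(S)^n\le\mu(S)\lesssim\mu(G_S).
\end{equation}

\subsection{Top cubes and packing estimate}
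Go through the $\lambda$-heavy cubes in order of decreasing size. Put a cube in $\Top_\lambda$ unless it belongs to the tree of a cube chosen earlier. Every $\lambda$-heavy cube then belongs to some tree, so Lemma \ref{lem:levels} applies.

Fix $x$. To each $S\in\Top_\lambda$ with $x\in G_S$ we attach the interval of integers $I_S=[j(S),\sigma_S(x)]$. These intervals are disjoint. Indeed, a smaller top cube $S'\ni x$ is not in $\Tree(S)$, so $j(S')>\sigma_S(x)$. In particular at most one interval is infinite, and if there is one, then $\Theta^n_*(\mu,x)\ge2^{-n}\tau\lambda$.

Suppose that $I_S$ is finite, so that $\sigma_S(x)=t(x)<u(x)$. Then $\Theta_\mu(x,r_j)\ge\tau\lambda$ for all $j\in I_S$, and $t_W(x)\in I_S$ for all $W\in\mathcal V$. Let $(V_j)$ be any sequence of directions, and put $a_j=\mu(K(x,V_j,\alpha,r_j))/r_j^n$. Choose $W\in\mathcal V$ with $\ang(W,V_{j(S)})\le\alpha/4$. If $\sum_{j\in I_S}\ang(V_j,V_{j+1})<\alpha/4$, then $K(x,W,\alpha/2)\subset K(x,V_j,\alpha)$ for all $j\in I_S$, and so $a_j>\varepsilon\lambda$ for $j=t_W(x)$. Consequently,
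\[
\sum_{S\in\Top_\lambda}\one_{G_S}(x)\le\one_{\{\Theta^n_*(\mu,x)\ge2^{-n}\tau\lambda\}}+\sum_{j\in\Z}\Big(\one_{\{a_j>\varepsilon\lambda\}}+\frac4\alpha\,\ang(V_j,V_{j+1})\,\one_{\{\Theta_\mu(x,r_j)\ge\tau\lambda\}}\Big).
\]
Multiply by $\lambda^p$, sum over $\lambda\in2^{\Z}$, and take the infimum over $(V_j)$. This gives
\[
\sum_\lambda\lambda^p\sum_{S\in\Top_\lambda}\one_{G_S}(x)\lesssim\Theta^n_*(\mu,x)^p+\cR_{\mu,p}(x,\alpha).
\]
Integrating, and using \eqref{eq:GS} and Lemma \ref{lem:levels}, we obtain Proposition \ref{prop:cones}. \qed

\section{Construction of graphs from $\beta$ numbers}\label{sec:beta}

In this section we prove Proposition \ref{prop:beta}. Under a growth condition, a related decomposition by bi-Lipschitz surfaces is due to Azzam and Tolsa \cite{AT}. The thin/thick alternative below is the good/bad ball alternative of \cite{ENV}. The idea of controlling tilted cubes by the Dirichlet energy of a graph comes from \cite{DS}.

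Fix $L$ and $\lambda\in2^{\Z}$. Let $\eta=\min(1/4,L/(4\sqrt d))$ and $\kappa=20\sqrt d$. We will choose a small $\delta=\delta(d)\in2^{\Z}$, and then a small $\varepsilon=\varepsilon(d,\delta,\eta)$.

\subsection{Flat cubes}
For a dyadic cube $Q$ let $B_Q=B(x_Q,2\kappa\ell(Q))$. We say that $Q$ is \emph{thin} if some affine $(n-1)$-plane $W_Q$ satisfies
\[
\mu(\{y\in B_Q:\dist(y,W_Q)\ge\delta\ell(Q)\})<\delta\lambda\ell(Q)^n .
\]
Otherwise $Q$ is \emph{thick}. For thick $Q$ let
\[
b(Q)^2=\frac1{\lambda\ell(Q)^{n+2}}\min_\Pi\int_{2B_Q}\dist(y,\Pi)^2\,d\mu(y).
\]
Let $\Pi_Q$ be a minimizing $n$-plane, and let $V_Q\in G(d,d-n)$ be orthogonal to it. We call $Q$ \emph{flat} if it is thick and $b(Q)\le\varepsilon$.

Two flat cubes $P,Q$ are \emph{adjacent} if $\ell(Q)/2\le\ell(P)\le\ell(Q)$ and $|x_P-x_Q|\le\kappa\ell(Q)$. In this case, with $b=b(P)+b(Q)$, we have for all $y\in\R^d$
\begin{equation}\label{eq:planes}
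\ang(V_P,V_Q)\lesssim_\delta b,\qquad|\dist(y,\Pi_P)-\dist(y,\Pi_Q)|\lesssim_\delta b\,(\ell(Q)+|y-x_Q|).
\end{equation}
To see this, note that $B_P\subset2B_Q$. By Chebyshev's inequality, all points of $B_P$ outside a set of measure less than $\delta\lambda\ell(P)^n$ are within $C_\delta b\ell(P)$ of both planes. Since $P$ is thick, we can choose $n+1$ such points, each at distance at least $\delta\ell(P)$ from the affine span of the previous ones. They span an $n$-plane, and every point of $B_P$ on this plane is an affine combination of them with coefficients $O_\delta(1)$. So this plane is $C_\delta b$-close to both $\Pi_P$ and $\Pi_Q$ at the scale of $P$, which gives \eqref{eq:planes}.

\subsection{One tree}
Let $S$ be any dyadic cube. Put $V=V_S$ if $S$ is flat, and choose $V$ arbitrarily otherwise. We define $\Tree(S)$ generation by generation, starting with $S$.
\begin{itemize}
\item A cube $Q\in\Tree(S)$ is a \emph{seed} if it is not flat, or if it is flat and $\ang(V_Q,V)>\eta$. In the second case we call it \emph{tilted}.
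\item A cube $P\in\Tree(S)$ is \emph{stopped} if some seed $Q$ of the same size has $|x_P-x_Q|\le\kappa\ell(Q)$. We assign one such seed to $P$, and note that $P\subset B_Q$. The other cubes of the tree are \emph{live}.
\item A child $P$ of a live cube $Q$ belongs to $\Tree(S)$ if $\dist(x_P,\Pi_Q)\le\sqrt d\,\ell(P)$. Otherwise we call $P$ \emph{far}.
\end{itemize}
Set
\[
\mathbf b(S)=\sum_{Q\in\Tree(S)\text{ thick}}b(Q)^2\ell(Q)^n .
\]

\begin{lemma}\label{lem:tree}
For $P,P'\in\Tree(S)$,
\begin{align}
|\pi_V(x_P-x_{P'})|&\le4\eta|\pi(x_P-x_{P'})|+4\sqrt d(\ell(P)+\ell(P')),\label{eq:tree1}\\
|x_P-x_{P'}|&\le2|\pi(x_P-x_{P'})|+4\sqrt d(\ell(P)+\ell(P')).\label{eq:tree2}
\end{align}
\end{lemma}
\begin{proof}
Let $s=|x_P-x_{P'}|$. Since $\eta\le1/4$, it suffices to show that
\[
|\pi_V(x_P-x_{P'})|\le2\eta s+2\sqrt d(\ell(P)+\ell(P')).
\]
We may assume that $s>2\sqrt d(\ell(P)+\ell(P'))$. Let $Q,Q'\subset S$ be the ancestors of $P,P'$ whose side lies in $(s/(2\sqrt d),s/\sqrt d]$. They are strict ancestors, so they are live, and they are adjacent.

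Apply \eqref{eq:planes} to consecutive live ancestors of $P$ and sum the geometric series. We get $\dist(x_P,\Pi_Q)\le\sqrt d\,\ell(P)+C_\delta\varepsilon s$. The same argument, followed by \eqref{eq:planes} for $Q$ and $Q'$, gives $\dist(x_{P'},\Pi_Q)\le\sqrt d\,\ell(P')+C_\delta\varepsilon s$. Since $\ang(V_Q,V)\le\eta$, the claim follows for small $\varepsilon$.
\end{proof}

By \eqref{eq:tree1} and Lemma \ref{lem:graph}, there is an $L$-Lipschitz graph $\Gamma_S$ such that
\begin{equation}\label{eq:near}
\dist(x_P,\Gamma_S)\le4d\,\ell(P)\qquad\text{for $P\in\Tree(S)$.}
\end{equation}

Let $D_P$ be the disc with center $\pi x_P$ and radius $\sqrt d\,\ell(P)$. If $P\subset Q$, then $D_P\subset D_Q$. By \eqref{eq:tree2}, the discs $2D_P$ of tree cubes of one size have bounded overlap.

Let $Q,Q'$ be seeds with $\ell(Q')<\ell(Q)$. The ancestor of $Q'$ of side $\ell(Q)$ is live, so $|x_Q-x_{Q'}|\ge19\sqrt d\,\ell(Q)$. By \eqref{eq:tree2}, $D_Q\cap D_{Q'}=\varnothing$. Hence the discs of all the seeds have bounded overlap, and
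\begin{equation}\label{eq:seeds}
\sum_{Q\text{ seed}}\ell(Q)^n\le C(d)\,\ell(S)^n .
\end{equation}

\begin{lemma}\label{lem:tilt}
We have $\sum_{Q\text{ thick seed}}\ell(Q)^n\lesssim_{\delta,\eta,\varepsilon}\mathbf b(S)$.
\end{lemma}
\begin{proof}
This is clear for the seeds with $b(Q)>\varepsilon$. It remains to treat tilted cubes, and we may assume that $S$ is flat. Let $\ell(S)=r_h$, and let $\cF_k$ be the family of flat cubes in $\Tree(S)$ of side $r_k$. By \eqref{eq:planes} these cubes satisfy $\ang(V_Q,V)\le2\eta$. So $\Pi_Q$ is the graph of an affine map $a_Q:V^\perp\to V$ of slope at most $1$. The map $a_S$ is constant, while the slope of $a_Q$ exceeds $\eta$ when $Q$ is tilted.

For each $k$ choose smooth functions $\varphi_P\ge0$, $P\in\cF_k$, supported in $2D_P$, with $|\nabla^i\varphi_P|\lesssim r_k^{-i}$ for $i\le2$, whose sum equals $1$ on $\bigcup_{P\in\cF_k}D_P$. For $k>h$ set
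\[
g_k=\sum_{P\in\cF_k}\sum_{Q\in\cF_{k-1}}\varphi_P\varphi_Q(a_P-a_Q),\qquad e_k^2=\sum_{Q\in\cF_k\cup\cF_{k-1}}b(Q)^2\ell(Q)^n .
\]
If $P\in\cF_k$, $Q\in\cF_k\cup\cF_{k-1}$ and $2D_P\cap2D_Q\ne\varnothing$, then $P$ and $Q$ are adjacent by \eqref{eq:tree2}. By \eqref{eq:planes} we then have $|a_P-a_Q|+r_k|\nabla(a_P-a_Q)|\lesssim_\delta(b(P)+b(Q))r_k$ on $2D_Q$. Therefore
\[
\|g_k\|_\infty\lesssim_\delta\varepsilon r_k,\qquad r_k^{-1}\|g_k\|_2+r_k\|\nabla^2g_k\|_2\lesssim_\delta e_k .
\]
For $j\le k$ this gives $|\langle\nabla g_j,\nabla g_k\rangle|=|\langle\Delta g_j,g_k\rangle|\lesssim_\delta2^{j-k}e_je_k$. So each partial sum $g=\sum_{h<k\le k_1}g_k$ satisfies
\[
\|\nabla g\|_2^2\lesssim_\delta\sum_ke_k^2\lesssim\mathbf b(S).
\]

Let $Q\in\cF_j$ be tilted, with $j\le k_1$. On $D_Q$ all the partitions of generations $h,\dots,j$ sum to $1$. Hence on $D_Q$
\[
\sum_{h<k\le j}g_k=\sum_{P\in\cF_j}\varphi_Pa_P-a_S=a_Q-a_S+O_\delta(\varepsilon\ell(Q)).
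\]
The remaining terms of $g$ also add up to $O_\delta(\varepsilon\ell(Q))$. For small $\varepsilon$, Poincar\'e's inequality gives $\int_{D_Q}|\nabla g|^2\gtrsim\eta^2\ell(Q)^n$. We sum over $Q$, using bounded overlap, and let $k_1\to\infty$.
\end{proof}

\subsection{Top cubes and packing estimate}
Let $\Next(S)$ consist of the following cubes.
\begin{enumerate}
\item The children of each stopped cube whose assigned seed is thick.
\item The maximal $\lambda$-heavy subcubes of each far cube.
\item For each stopped cube $P$ whose assigned seed $Q$ is thin, split $P$ into dyadic cubes of side $\delta\ell(P)$. Take those at distance less than $\delta\ell(P)$ from $W_Q$, together with the maximal $\lambda$-heavy subcubes of the others.
\end{enumerate}
We estimate the sum of $\ell(\cdot)^n$ over each type. For type (1) we use Lemma \ref{lem:tilt}. A far child $P$ of a live cube $Q$ lies at distance at least $\ell(Q)/4$ from $\Pi_Q$. So the cubes of type (2) inside $P$ contribute at most $\mu(P)/\lambda\lesssim b(Q)^2\ell(Q)^n$.

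In (3) there are at most $C(d)\delta^{1-n}$ cubes close to $W_Q$, and the others have total mass less than $\delta\lambda\ell(Q)^n$. So $P$ contributes at most $C(d)\delta\ell(Q)^n$. Each seed is assigned to at most $C(d)$ cubes. By \eqref{eq:seeds} we can therefore fix $\delta=\delta(d)$, and then $\varepsilon$, so that
\begin{equation}\label{eq:next}
\sum_{S'\in\Next(S)}\ell(S')^n\le\tfrac12\ell(S)^n+C(d,L)\,\mathbf b(S).
\end{equation}

Let $\Top^0$ be the family of maximal $\lambda$-heavy cubes, let $\Top^{j+1}=\bigcup_{S\in\Top^j}\Next(S)$, and let $\Top_\lambda=\bigcup_j\Top^j$. The cubes of $\Next(S)$ are disjoint proper subcubes of $S$, and they contain no cube of $\Tree(S)$. So the trees of different top cubes are disjoint.

Let $R$ be $\lambda$-heavy. Let $S$ be the smallest top cube containing $R$, and let $P$ be the smallest cube of $\Tree(S)$ containing $R$. Since $R$ lies in no cube of $\Next(S)$, either $R=P$, or $P$ is as in (3) and $\ell(R)>\delta\ell(P)$. By \eqref{eq:near}, $\dist(R,\Gamma_S)\lesssim\ell(R)$. So Lemma \ref{lem:levels} applies.

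Iterating \eqref{eq:next}, we get
\[
\lambda\sum_{S\in\Top_\lambda}\ell(S)^n\lesssim\mu(\{M_n\mu\ge(2\sqrt d)^{-n}\lambda\})+\sum_{Q\text{ thick}}\min_\Pi\int_{2B_Q}\frac{\dist(y,\Pi)^2}{\ell(Q)^2}\,d\mu(y).
\]
Multiply by $\lambda^p$ and sum over $\lambda\in2^{\Z}$. The first term gives $C\int(M_n\mu)^p\,d\mu$. A cube $Q$ can be thick only if $\lambda\lesssim\Theta_\mu(B_Q)$, so its total contribution is at most
\[
C\,\Theta_\mu(B_Q)^p\min_\Pi\int_{2B_Q}\frac{\dist(y,\Pi)^2}{\ell(Q)^2}\,d\mu(y)\lesssim\int_{B_Q}\int_{6\kappa\ell(Q)}^{12\kappa\ell(Q)}\beta_\mu(x,r)^2\Theta_\mu(x,r)^{p-1}\,\frac{dr}r\,d\mu(x).
\]
The sum of these integrals over all dyadic $Q$ is $\lesssim\cJ_p(\mu)$. This proves Proposition \ref{prop:beta}. \qed

\section{Estimates along a cover}\label{sec:estimates}

In this section we prove Proposition \ref{prop:est}. Fix $L$ and an $L$-cover with $\sum_i\lambda_i^{p+1}\ell_i^n<\infty$. Let $\Sigma_i\subset\Gamma_i$, where $\Gamma_i$ is the graph of an $L$-Lipschitz map $f_i:(V^i)^\perp\to V^i$. Write $\pi_i$ for the projection onto $(V^i)^\perp$, and $d_i(x)=\dist(x,\Sigma_i)$.

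\subsection{The maximal function}
If $r_k\le\ell_i$, let
\[
G_{i,k}=\{z:d_i(z)\le3r_k,\ \Theta_\mu(z,4r_k)\le2^{n+1}\lambda_i\},
\]
and let $G_{i,k}=\varnothing$ otherwise. Put $E_i=\bigcup_kG_{i,k}$ and $H=\sum_i\lambda_i^p\one_{E_i}$.

For $z\in G_{i,k}$, the closed ball $B$ with center $z$ and radius $7r_k/2$ satisfies $\mu(B)\lesssim\lambda_i\Hn(\Gamma_i\cap B)$, and it lies within $7\ell_i$ of $\Sigma_i$. By the Besicovitch covering theorem,
\begin{equation}\label{eq:Ei}
\mu(E_i)\lesssim\lambda_i\ell_i^n,\qquad\text{and so}\qquad\int H\,d\mu\lesssim\sum_i\lambda_i^{p+1}\ell_i^n .
\end{equation}
From now on we consider only points of $\supp\mu$ at which $H$ is finite.

For each such $x$ and each $r\in2^{\Z}$ there is $i$ with
\begin{equation}\label{eq:point}
x\in E_i,\qquad r\le\ell_i,\qquad\Theta_\mu(x,r)\le\lambda_i\min\big(1,2r/d_i(x)\big).
\end{equation}
Indeed, let $r_j\ge r$ maximize $\Theta_\mu(x,r_j)/r_j$, and take $i$ from \eqref{eq:cover} for the ball $B(x,r_j)$. Then $\Theta_\mu(x,4r_j)\le4\lambda_i$, so $x\in G_{i,j}$. Also $\Theta_\mu(x,r)\le\lambda_ir/r_j$ and $d_i(x)\le2r_j$, which gives \eqref{eq:point}. In particular $(M_n\mu)^p\lesssim H$, and the estimate for $M_n\mu$ follows from \eqref{eq:Ei}.

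\subsection{Regular scales}
We say that $i$ is \emph{active} at $(x,k)$ if $x\in E_i$ and $d_i(x)\le r_k\le\ell_i$. For fixed $x$ and $i$, these $k$ form an interval. If some index is active, let $i(x,k)$ be the active index with the largest $\lambda_i$. It exists because $H(x)<\infty$. Here and below, ties are resolved in favour of the smallest index.

Call $k$ \emph{regular} for $x$ if $i(x,k)$ exists and $\Theta_\mu(x,8r_k)\le\lambda_{i(x,k)}$. If $k$ is irregular, the index given by \eqref{eq:point} for $r=8r_k$ cannot be active at $(x,k)$. So it satisfies $r_k<d_i(x)$ and $\Theta_\mu(x,8r_k)\le16\lambda_ir_k/d_i(x)$. Summing a geometric series for each $i$, we get
\begin{equation}\label{eq:irr}
\sum_{k\text{ irregular for }x}\Theta_\mu(x,8r_k)^p\lesssim H(x).
\end{equation}

\subsection{The rotating energy}
Assume that $\alpha\sqrt{1+L^2}<1$, and let constants depend on $\alpha$. At the point $x$ we use the directions $V_k=V^{i(x,k)}$, with $V_k$ arbitrary when no index is active. The irregular scales contribute $\lesssim H(x)$ to $\cR_{\mu,p}(x,\alpha)$, by \eqref{eq:irr}.

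Suppose that $k$ is regular and $V_{k+1}\ne V_k$. Then either $i(x,k)$ stops being active at $k+1$, or an index of at least the same weight starts being active at $k+1$. Each index starts and stops at most once, and $\Theta_\mu(x,r_k)\lesssim\lambda_{i(x,k)}$. So the rotation terms add up to $\lesssim H(x)$.

It remains to bound the cones at regular scales. Let $k$ be regular for $x$, and let $i=i(x,k)$. Then $B(x,r_k)\subset G_{i,k}$. If $y\in K(x,V^i,\alpha)$, then comparing $x$ and $y$ with their nearest points on $\Gamma_i$ gives
\[
|x-y|\le\sqrt{1+L^2}\,\big(\alpha|x-y|+d_i(x)+d_i(y)\big)+d_i(x)+d_i(y).
\]
Hence $|x-y|<C\max(d_i(x),d_i(y))$. This condition is symmetric in $x$ and $y$, and both points lie in $G_{i,k}$ when $|x-y|<r_k$. Let $z$ denote the one farther from $\Sigma_i$. By Fubini's theorem,
\begin{multline*}
\int\sum_{k\text{ regular}}\bigg(\frac{\mu(K(x,V_k,\alpha,r_k))}{r_k^n}\bigg)^pd\mu(x)\\
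\lesssim\sum_i\lambda_i^{p-1}\int_{E_i}\ \sum_{k:\,z\in G_{i,k}}\frac{\mu\big(B(z,\min(r_k,Cd_i(z)))\big)}{r_k^n}\,d\mu(z).
\end{multline*}
The inner sum vanishes if $d_i(z)=0$. Otherwise each of its terms is $\lesssim\lambda_i$ and has $r_k\ge d_i(z)/3$. Boundedly many terms have $r_k\le Cd_i(z)$, and the others decrease geometrically. So the inner sum is $\lesssim\lambda_i$, and the right hand side is $\lesssim\int H\,d\mu$. With \eqref{eq:Ei}, this proves the estimate for $\cR_{\mu,p}$.

\subsection{The $\beta$ numbers}
Clearly
\[
\cJ_p(\mu)\lesssim\sum_k\int\beta_\mu(x,r_k)^2\,\Theta_\mu(x,r_k)^{p-1}\,d\mu(x).
\]
Since $\beta_\mu^2\le\Theta_\mu$, the irregular scales are controlled by \eqref{eq:irr}. For $y\in\R^d$ let
\[
b_{i,j}(y)^2=\inf_{a\text{ affine}}\frac1{r_j^{n+2}}\int_{(V^i)^\perp\cap B(\pi_iy,2r_j)}|f_i-a|^2\,d\Hn\lesssim1 .
\]
Dorronsoro's theorem \cite{Dor} gives $\sum_{j:\,r_j\le\ell}\int_Db_{i,j}^2\,d\Hn\lesssim L^2\ell^n$ for every disc $D\subset(V^i)^\perp$ of radius $\ell$.

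We have $b_{i,j}(y)\lesssim b_{i,j-1}(u)$ when $|u-\pi_iy|<r_j$. The part of $G_{i,j}$ lying over a disc of radius $r_j$ has diameter $\lesssim r_j$, and hence measure $\lesssim\lambda_ir_j^n$. Averaging over $u$, we obtain
\begin{equation}\label{eq:dor}
\sum_j\int_{G_{i,j}}b_{i,j}^2\,d\mu\lesssim\lambda_i\ell_i^n .
\end{equation}

Let $k$ be regular for $x$. Among all indices with $d_i(x)\le2r_k$ and $r_k\le\ell_i$, let $i=i^*(x,k)$ be the one with the largest $\lambda_i$. It exists because $\sum_i\lambda_i^{p+1}\ell_i^n<\infty$. The index $i(x,k)$ is a competitor, so
\begin{equation}\label{eq:istar}
\Theta_\mu(x,8r_k)\le\lambda_i,\qquad B(x,r_k)\subset G_{i,k}.
\end{equation}
Let $\Pi$ be the graph of the best $L^2$ affine approximation of $f_i$ on the disc with center $\pi_ix$ and radius $r_k$. Let $y\in B(x,r_k)$. Telescoping the affine approximations on the discs centered at $\pi_iy$ gives
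\[
\dist(y,\Pi)\lesssim d_i(y)+\sum_{j\ge k}r_jb_{i,j}(y).
\]
If $j\ge k$ and $y\notin G_{i,j}$, then $d_i(y)>3r_j$ or $\Theta_\mu(y,8r_j)>\lambda_i$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:three}
\frac{\dist(y,\Pi)^2}{r_k^2}\lesssim\frac{d_i(y)}{r_k}+\sum_{j\ge k}2^{k-j}b_{i,j}(y)^2\one_{G_{i,j}}(y)+\sum_{j\ge k}2^{k-j}\one_{\{\Theta_\mu(y,8r_j)>\lambda_i\}}.
\end{equation}
We multiply by $r_k^{-n}\Theta_\mu(x,r_k)^{p-1}$, integrate in $x$ and $y$, and sum over $k$. We integrate in $x$ first, using
\[
\int_{B(y,r_k)}r_k^{-n}\Theta_\mu(x,r_k)^{p-1}\,d\mu(x)\lesssim\Theta_\mu(y,2r_k)^p .
\]
By \eqref{eq:istar}, $\Theta_\mu(y,2r_k)\lesssim\lambda_{i^*(x,k)}$ for every $x$ that occurs. So the first two terms of \eqref{eq:three} contribute at most a constant times
\[
\sum_i\lambda_i^p\bigg(\int\sum_{k:\,y\in G_{i,k}}\frac{d_i(y)}{r_k}\,d\mu(y)+\sum_j\int_{G_{i,j}}b_{i,j}^2\,d\mu\bigg)\lesssim\sum_i\lambda_i^{p+1}\ell_i^n .
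\]
Here we used \eqref{eq:Ei}, \eqref{eq:dor}, and the fact that the sum over $k$ is at most $6\cdot\one_{E_i}(y)$.

The third term contributes at most a constant times
\[
\int\sum_{(j,k)}2^{k-j}\,\Theta_\mu(y,8r_j)^p\,d\mu(y).
\]
The sum is over the pairs $j\ge k$ for which some $x\in B(y,r_k)$ has $k$ as a regular scale and satisfies $\lambda_{i^*(x,k)}<\Theta_\mu(y,8r_j)$. The pairs with $j$ irregular for $y$ give $\lesssim H(y)$, by \eqref{eq:irr}.

If $j$ is regular for $y$, let $h=i(y,j)$. Then $\lambda_h\ge\Theta_\mu(y,8r_j)>\lambda_{i^*(x,k)}$ and $d_h(x)\le2r_k$. The maximality of $i^*(x,k)$ forces $r_j\le\ell_h<r_k$. For a fixed $h$, the numbers $2^{k-j}$ over such pairs add up to at most $4$. Since $y\in E_h$, these pairs also give $\lesssim H(y)$. By \eqref{eq:Ei}, the proof of Proposition \ref{prop:est} is complete, and so is that of Theorem \ref{thm:quant}. \qed

\section{Application to uniform rectifiability and singular integrals}\label{sec:appl}

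If $\mu(B(x,r))\le C_1r^n$ for all $x$ and $r$, then Theorem \ref{thm:quant} shows that every bounded Borel set $A$ satisfies
\begin{equation}\label{eq:growth}
\mu(A)+\int_A\cR_{\mu|_A,p}(x,\alpha)\,d\mu(x)\approx_{p,\alpha,C_1}\mu(A)+\cJ_p(\mu|_A).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:UR}]
Write $I(B)=\int_B\int_0^{r(B)}\beta_\mu(x,r)^2\frac{dr}r\,d\mu(x)$. By \cite{DS}, $E$ is uniformly rectifiable if and only if $I(B)\lesssim\mu(B)$ for all balls $B$ centered on $E$ with $r(B)<\diam E$. By regularity it is enough to test balls with $r(B)<\frac12\diam E$. Regularity also gives
\[
I(\tfrac12B)\lesssim\cJ_p(\mu|_B)\lesssim I(B)+\mu(B).
\]
Now apply \eqref{eq:growth} with $A=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SIO}]
Under the growth condition, all SIOs with kernels in $\mathcal K^n(\R^d)$ are bounded in $L^2(\mu)$ if and only if $\cJ_2(\mu|_Q)\lesssim\mu(Q)$ for all cubes $Q$. Sufficiency is due to Girela-Sarri\'on: it is \cite[Lemma 1]{GS}, applied to $\mu|_Q$, together with the non-homogeneous $T1$ theorem. Necessity is due to Jaye, Nazarov and Tolsa \cite[Theorem 1.3]{JNT}. Now apply \eqref{eq:growth} with $p=2$ and $A=Q$.
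\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The logarithm is necessary}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\alpha$ is bounded below, Lebesgue measure on a unit cube works. So let $\alpha$ be small. We work in the subspace $\R^n\times\R$ spanned by $V^\perp=\R^n$ and one unit vector of $V$. Let $q$ be the largest integer with $4q^3\alpha\sqrt{n+1}\le1$, and put
\[
\rho=\frac1{4q^3}\approx\alpha,\qquad\varepsilon=\frac{2n}{\log q}\le\frac12 .
\]
For each $j\in\{0,\dots,q^3-1\}^n$ we place in $Q_0=[0,1]^{n+1}$ the following closed cubes of side $\rho$, described by their lowest corners.
\begin{itemize}
\item One \emph{heavy} cube at $(4\rho j,\{j_1/q\})$, with weight $(1-\varepsilon)q^{-3n}$. Here $\{\cdot\}$ is the fractional part.
\item A column of $q$ \emph{light} cubes at $(4\rho j+2\rho e_1,i/q)$, $0\le i<q$, each with weight $\varepsilon q^{-3n-1}$.
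\end{itemize}
These cubes are at mutual distances at least $\rho$. Let $\mu$ be the self-similar probability measure given by the homotheties of $Q_0$ onto them, with these weights. For $x\in\supp\mu$ let $Q_0\supset Q_1\supset\dots$ be the construction cubes containing $x$.

The function $\log(\mu(Q_k)/\rho^{kn})$ is a sum of $k$ independent, identically distributed variables. Their mean is at most $n\log4-\varepsilon\log q<0$. Since $\mu(B(x,\rho^k))\le\mu(Q_k)$, the law of large numbers gives $\Theta^{n,*}(\mu,x)=0$ a.e.

We claim that for all $k\ge0$ and $r>0$
\begin{equation}\label{eq:ex}
\mu(K(x,V,\alpha,r)\cap Q_k\setminus Q_{k+1})\lesssim\varepsilon\alpha^n\,\mu(B(x,r)\cap Q_k\setminus Q_{k+1}).
\end{equation}
As $\varepsilon\alpha^n\approx\omega(\alpha)$, summing over $k$ gives the inequality of the theorem.

By self-similarity we may take $k=0$, and we may assume $r\le2\sqrt{n+1}$. Points $y\in Q_0$ in the cone satisfy $|\pi(y-x)|<\rho$. So the cone meets only those first generation cubes that have the same projection as $Q_1$. Thus the left side of \eqref{eq:ex} vanishes, unless $Q_1$ is light and $r\ge1/(2q)$.

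In that case the truncated cone meets $\lesssim rq$ light cubes. The projection of $\mu$ gives mass $(4\rho)^n$ to each cell $4\rho(j+[0,1)^n)$, and hence mass $\lesssim w^n$ to any disc of radius $w\ge\rho$. Apply this to the copy of $\mu$ in a light cube, with $w=\alpha r/\rho\approx r$. We find that the left side of \eqref{eq:ex} is
\[
\lesssim rq\cdot\varepsilon q^{-3n-1}\cdot(\alpha r/\rho)^n\approx\varepsilon\alpha^nr^{n+1}.
\]
On the other hand, the heavy cubes at each height $i/q$ have total mass $(1-\varepsilon)/q$, and they are arranged periodically with period $q^{-2}\ll r$. There are $\gtrsim rq$ such heights within $r/2$ of the height of $x$. Each of them contributes $\gtrsim r^n/q$ to $\mu(B(x,r)\setminus Q_1)$. So this mass is $\gtrsim r^{n+1}$, and \eqref{eq:ex} follows.

Finally, every tangent measure $\nu$ satisfies $\nu(K(0,V,\alpha,t))\le C\omega(\alpha)\,\nu(\overline{B(0,t)})$ for $t<1$. Letting $t\to1$ gives (b) with the constant $C$.
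\end{proof}

\subsection{The rotation term is necessary}
The following example is a version of the classical Venetian blind construction.

\begin{prop}\label{prop:blind}
There are a probability measure $\mu$ on $\R^2$ and lines $V_k\in G(2,1)$, $k\in\Z$, with the following properties. We have $\mu(B(x,r))\approx r$ for $x\in\supp\mu$ and $r\le1$, the measure $\mu$ is not $1$-rectifiable, and
\[
\sup_{x\in\supp\mu}\sum_k\frac{\mu(K(x,V_k,1/4,r_k))}{r_k}<\infty,\qquad\sum_k\ang(V_k,V_{k+1})^q<\infty\quad\text{for all $q>1$.}
\]
\end{prop}
\begin{proof}
Let $m_j=2^{j+5}$, $\ell_0=1$ and $\ell_{j+1}=4^{-m_j}\ell_j$. Start with a horizontal unit segment. Cut each segment of generation $j$ into pieces of length $\ell_{j+1}$, and turn each piece by $\pi/3$ about its midpoint. The segments of generation $j$ thus have direction $j\pi/3$. Let $\mu$ be the weak limit of the length measures.

The part $E_I$ of $\supp\mu$ descending from a segment $I$ of generation $j$ has measure $\ell_j$, and it lies within $\ell_{j+1}$ of $I$. Two siblings of generation $j$ are at distance at least $\frac{\sqrt3}2\ell_j$. It follows that $\mu(B(x,r))\approx r$. At the scale $2^{-m_j}\ell_j$ around any of its points, $\supp\mu$ lies within relative distance $O(2^{-m_j})$ of a line with direction $j\pi/3$. So $\mu$ has no approximate tangent anywhere, and it is not rectifiable.

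Cones of aperture $1/4$ have half-angle less than $\pi/12$. We use two facts about such cones with vertex in $E_I$, where $I$ has generation $j$.
\begin{enumerate}
\item If the axis makes an angle at least $\pi/6$ with $I$, then the cone meets $E_I$ in a set of diameter, and hence of measure, $\lesssim\ell_{j+1}$.
\item If the axis is normal to the parent of $I$, then the cone misses $E_J$ for all siblings $J\ne I$. Indeed, any line meeting both $I$ and $J$ makes an angle at most $\pi/3$ with the parent.
\end{enumerate}
For $r_k=2^{-i}\ell_j$ with $0\le i<2m_j$, let $V_k$ have direction
\[
\frac\pi2+\frac\pi3\Big(j-1+\min\Big(1,\frac i{m_j}\Big)\Big).
\]
For $k<0$ let $V_k=V_0$. Then $\sum_k\ang(V_k,V_{k+1})^q\lesssim_q\sum_jm_j^{1-q}<\infty$.

Let $x\in E_{I'}\subset E_I$, where $I$ and $I'$ have generations $j$ and $j+1$. The cone $K(x,V_k,1/4,r_k)$ meets $\supp\mu$ only in $E_I$. This follows from (2) if $i=0$, and from the separation of siblings if $i\ge1$. For $i\le m_j$, fact (1) shows that its measure is $\lesssim\ell_{j+1}\le2^{-m_j}r_k$. For $i>m_j$, facts (2) and (1) applied to $I'$ show that its measure is $\lesssim\ell_{j+2}\le2^{-m_j}r_k$. The scales $k<0$ contribute at most $1$, and $\sum_jm_j2^{-m_j}<\infty$. This finishes the proof.
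\end{proof}

\begin{thebibliography}{CKRS10}

\bibitem[AT15]{AT}
J.~Azzam and X.~Tolsa.
Characterization of $n$-rectifiability in terms of Jones' square function: Part II.
\emph{Geom. Funct. Anal.}, 25(5):1371--1412, 2015.

\bibitem[BN21]{BN}
M.~Badger and L.~Naples.
Radon measures and Lipschitz graphs.
\emph{Bull. Lond. Math. Soc.}, 53(3):921--936, 2021.

\bibitem[CKRS10]{CKRS}
M.~Cs\"ornyei, A.~K\"aenm\"aki, T.~Rajala, and V.~Suomala.
Upper conical density results for general measures on $\R^n$.
\emph{Proc. Edinb. Math. Soc. (2)}, 53(2):311--331, 2010.

\bibitem[CT20]{CT}
A.~Chang and X.~Tolsa.
Analytic capacity and projections.
\emph{J. Eur. Math. Soc.}, 22(12):4121--4159, 2020.

\bibitem[Dab22a]{Dab}
D.~D\k{a}browski.
Cones, rectifiability, and singular integral operators.
\emph{Rev. Mat. Iberoam.}, 38(4):1287--1334, 2022.

\bibitem[Dab22b]{Dab2}
D.~D\k{a}browski.
Two examples related to conical energies.
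\emph{Ann. Fenn. Math.}, 47:261--281, 2022.

\bibitem[Dor85]{Dor}
J.~R. Dorronsoro.
A characterization of potential spaces.
\emph{Proc. Amer. Math. Soc.}, 95(1):21--31, 1985.

\bibitem[DS91]{DS}
G.~David and S.~Semmes.
Singular integrals and rectifiable sets in $\R^n$: Au-del\`a des graphes lipschitziens.
\emph{Ast\'erisque}, 193, 1991.

\bibitem[ENV16]{ENV}
N.~Edelen, A.~Naber, and D.~Valtorta.
Quantitative Reifenberg theorem for measures.
arXiv:1612.08052.

\bibitem[Fed47]{Fed47}
H.~Federer.
The $(\varphi,k)$ rectifiable subsets of $n$ space.
\emph{Trans. Amer. Math. Soc.}, 62(1):114--192, 1947.

\bibitem[Fed69]{Fed69}
H.~Federer.
\emph{Geometric Measure Theory}.
Springer, New York, 1969.

\bibitem[GS19]{GS}
D.~Girela-Sarri\'on.
Geometric conditions for the $L^2$-boundedness of singular integral operators with odd kernels with respect to measures with polynomial growth in $\R^d$.
\emph{J. Anal. Math.}, 137(1):339--372, 2019.

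\bibitem[JNT18]{JNT}
B.~Jaye, F.~Nazarov, and X.~Tolsa.
The measures with an associated square function operator bounded in $L^2$.
\emph{Adv. Math.}, 339:60--112, 2018.

\bibitem[Kae10]{Kae}
A.~K\"aenm\"aki.
On upper conical density results.
In \emph{Recent Developments in Fractals and Related Fields}, pages 45--54. Birkh\"auser, Boston, 2010.

\bibitem[KRS10]{KRS}
A.~K\"aenm\"aki, T.~Rajala, and V.~Suomala.
Local homogeneity and dimensions of measures.
arXiv:1003.2895.

\bibitem[Mat95]{Mat}
P.~Mattila.
\emph{Geometry of Sets and Measures in Euclidean Spaces}.
Cambridge Univ. Press, Cambridge, 1995.

\bibitem[Nap20]{Nap}
L.~Naples.
Rectifiability of pointwise doubling measures in Hilbert space.
arXiv:2002.07570.

\bibitem[Pre87]{Pre}
D.~Preiss.
Geometry of measures in $\R^n$: distribution, rectifiability, and densities.
\emph{Ann. of Math.}, 125(3):537--643, 1987.

\end{thebibliography}
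\end{document}
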